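\documentclass[letterpaper,leqno,12pt]{amsart}
\usepackage{amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title[The Klainerman-Machedon Bound]{Short Time Intervals and the Klainerman-Machedon Space-time Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of X.~Chen and Holmer that, under energy conditions, the limit points of the BBGKY hierarchy for three-dimensional bosons with pair interaction $N^{3\beta-1}V(N^\beta\cdot)$ satisfy the space-time bound conjectured by Klainerman and Machedon. The proof covers every $\beta\in(0,1]$. We show that any solution of the Gross-Pitaevskii hierarchy with the usual $H^1$ trace bound obeys the space-time bound. To do so, we apply Duhamel's formula once, on time intervals of length comparable to $k^{-2}$ at the $k$-th level, and absorb the resulting error. No board game, quantum de Finetti theorem, Strichartz estimate or Littlewood-Paley decomposition enters the proof of the bound.
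\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

When a dilute gas of bosons is cooled far enough, a macroscopic fraction of its particles falls into a single quantum state. This state, the Bose-Einstein condensate, is expected to evolve by a cubic nonlinear Schr\"odinger equation (NLS). A rigorous derivation starts from a normalized symmetric solution of $i\partial_t\psi_N=H_N\psi_N$ on $\R^{3N}$, where
\begin{equation*}
H_N=-\sum_{j=1}^N\Delta_{x_j}+\frac1N\sum_{i<j}V_N(x_i-x_j),\qquad
V_N=N^{3\beta}V(N^\beta\cdot),\qquad \beta\in(0,1].
\end{equation*}
The marginals $\gamma_N^{(k)}=\Tr_{k+1,\dots,N}|\psi_N\rangle\langle\psi_N|$, which we identify with their kernels, solve the BBGKY hierarchy
\begin{equation}\label{BBGKY}
\begin{split}
i\partial_t\gamma_N^{(k)}+[\Delta_{\mathbf x_k},\gamma_N^{(k)}]
={}&\frac1N\sum_{i<j\le k}[V_N(x_i-x_j),\gamma_N^{(k)}]\\
&+\frac{N-k}N\sum_{j=1}^k\Tr_{k+1}[V_N(x_j-x_{k+1}),\gamma_N^{(k+1)}].
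\end{split}
\end{equation}
In the program of Erd\H os, Schlein and Yau \cite{ESY07,ESY10}, one shows first that the limit points of the marginals solve the Gross-Pitaevskii hierarchy
\begin{equation}\label{GP}
i\partial_t\gamma^{(k)}+[\Delta_{\mathbf x_k},\gamma^{(k)}]=c_0\sum_{j=1}^kB_{j,k+1}\gamma^{(k+1)},
\end{equation}
where $B_{j,k+1}g=\Tr_{k+1}[\delta(x_j-x_{k+1}),g]$, and then that solutions of \eqref{GP} are unique.

Two nearby particles are correlated according to the zero energy scattering solution $f_N$, defined by
\begin{equation*}
\Big(-\Delta+\frac1{2N}V_N\Big)f_N=0,\qquad f_N(x)=1-N^{\beta-1}w_0(N^\beta x),\qquad \lim_{|x|\to\infty}w_0(x)=0.
\end{equation*}
Throughout, $V\in L^1\cap L^\infty$ is real and even, $\jb x=(1+|x|^2)^{1/2}$, and, uniformly for large $N$,\footnote{The function $w_0$ depends on $N$ when $\beta<1$. The properties \eqref{w} are also used in \cite{CH}. They are standard for smooth, radial, compactly supported $V\ge0$; see \cite{ESY10}.}
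\begin{equation}\label{w}
|w_0(x)|\le C\jb x^{-1},\qquad |\nabla w_0(x)|\le C\jb x^{-2},\qquad f_N\ge C^{-1}.
\end{equation}
The coupling constant is $c_0=\int V$ for $\beta<1$. For $\beta=1$ it is $c_0=\int V(1-w_0)=8\pi a_0$, with $a_0$ the scattering length of $V$. Following X.~Chen and Holmer \cite{CH}, set
\begin{equation*}
\alpha_N^{(k)}(t,\mathbf x_k,\mathbf x_k')=\frac{\gamma_N^{(k)}(t,\mathbf x_k,\mathbf x_k')}{G_N^{(k)}(\mathbf x_k)G_N^{(k)}(\mathbf x_k')},
\qquad G_N^{(k)}=\prod_{i<j\le k}f_N(x_i-x_j).
\end{equation*}
We write $S_j=(1-\Delta_{x_j})^{1/2}$ and $S_{j'}=(1-\Delta_{x'_j})^{1/2}$, and
\begin{equation*}
S^{(k)}=\prod_{j=1}^kS_jS_{j'},\qquad R^{(k)}=\prod_{j=1}^k|\nabla_{x_j}||\nabla_{x_j'}|.
\end{equation*}
Fix any $T<\infty$. Limit points are taken on $[0,T]$ in the topology $\tau_{prod}$ of Appendix \ref{app}. The sequences $\{\alpha_N^{(k)}\}$ and $\{\gamma_N^{(k)}\}$ have the same ones, by Lemma \ref{same}. We prove the two main theorems of \cite{CH} in the following form.

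\begin{theorem}[Main Theorem I]\label{T1}
Let $\beta\in(0,1]$, and suppose that
\begin{equation}\label{E3}
\sup_{N,t}\Tr S^{(3)}\alpha_N^{(3)}(t)<\infty.
\end{equation}
Then every limit point of $\{\alpha_N^{(k)}\}$ solves \eqref{GP}.
\end{theorem}

\begin{theorem}[Main Theorem II]\label{T2}
Let $\beta\in(0,1]$, and suppose that
\begin{equation}\label{Ek}
\sup_{N\ge k}\sup_t\Tr S^{(k)}\alpha_N^{(k)}(t)\le C_0^k\qquad\text{for all }k\ge1.
\end{equation}
Then there is a $C$ such that every limit point $\{\gamma^{(k)}\}$ of $\{\alpha_N^{(k)}\}$, or of $\{\gamma_N^{(k)}\}$, satisfies
\begin{equation}\label{KM}
\int_0^T\|R^{(k)}B_{j,k+1}\gamma^{(k+1)}(t)\|_{L^2}\,dt\le C^k\qquad\text{for all }1\le j\le k.
\end{equation}
In particular, if the initial marginals converge weakly, there is exactly one limit point.
\end{theorem}

The statements in \cite{CH} assume in addition a bound with a second derivative in one variable, and the second statement is restricted to $\beta<1$. As in \cite{CH}, the last sentence of Theorem \ref{T2} comes from combining \eqref{KM} with the following result, which is the reason for the interest in \eqref{KM}.

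\begin{theorem}[{Klainerman-Machedon uniqueness \cite[Theorem 1.1]{KM}}]\label{TKM}
A Hermitian, permutation symmetric solution of \eqref{GP} which has zero initial data and satisfies \eqref{KM} vanishes on $[0,T]$.\footnote{The theorem is stated in \cite{KM} for $c_0=1$. For $c_0\neq0$, replace $\gamma^{(k)}$ by $c_0^k\gamma^{(k)}$. The case $c_0=0$ is trivial.}
\end{theorem}

Klainerman and Machedon left open whether limit points of \eqref{BBGKY} satisfy \eqref{KM}. In two dimensions, Kirkpatrick, Schlein and Staffilani \cite{KSS} obtained the corresponding bound from the energy by a trace theorem. In three dimensions it was proved, under energy conditions, for $\beta<1/4$ by T.~Chen and Pavlovi\'c \cite{CP}, for $\beta\le2/7$ by X.~Chen \cite{XC}, and for $\beta<2/3$ and then $\beta<1$ by X.~Chen and Holmer \cite{CH23,CH}. These proofs work at finite $N$. They iterate Duhamel's formula about $\ln N$ times and organize the terms with the board game of \cite{KM}. The proof in \cite{CH} also needs a new hierarchy for $\alpha_N^{(k)}$, $X_{s,b}$ spaces, Littlewood-Paley theory, and endpoint Strichartz estimates in three and six dimensions.

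There is also an indirect route. T.~Chen, Hainzl, Pavlovi\'c and Seiringer \cite{CHPS} proved unconditional uniqueness for \eqref{GP} using the quantum de Finetti theorem, the board game and estimates on tree graphs. Ammari, Liard and Rouffort \cite{ALR} obtained it from the de Finetti theorem, transport theory in infinite dimensions and unconditional uniqueness for NLS. Either result identifies a limit point as an average of NLS solutions, and \eqref{KM} then follows from Strichartz estimates. That route is available at $\beta=1$ too, so what we offer is a new proof rather than a new range of $\beta$. We derive \eqref{KM} directly from the linear equation \eqref{GP}.

\begin{theorem}\label{T3}
Let $c_0\in\R$, and let $\{\gamma^{(k)}\}$ solve \eqref{GP} on $[0,T]$ with
\begin{equation}\label{ESY}
\sup_{t\in[0,T]}\Tr|S^{(k)}\gamma^{(k)}(t)|\le A^k\qquad\text{for all }k\ge1.
\end{equation}
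Then, with an absolute constant $C$ and for all $1\le j\le k$,
\begin{equation*}
\int_0^T\|S^{(k)}B_{j,k+1}\gamma^{(k+1)}(t)\|_{L^2}\,dt\le C\big(T^{1/2}+|c_0|AT\big)(k+1)A^{k+1}.
\end{equation*}
\end{theorem}

Neither positivity nor symmetry is assumed here. Theorem \ref{T3} places the uniqueness class of Erd\H os, Schlein and Yau inside that of Klainerman and Machedon. Hence the uniqueness theorem \cite[Theorem 9.1]{ESY07} is a consequence of Theorem \ref{TKM}.

\subsection{Organization of the Paper}

We fix notation in \S\ref{S2}, prove Theorem \ref{T1} in \S\ref{S3}, and prove Theorems \ref{T3} and \ref{T2} in \S\ref{S4}. The estimates on the collision operator are proved in \S\ref{S5}, which uses only definitions from the earlier sections.

The idea is as follows. Let $X_k$ be the largest of the $k$ integrals in Theorem \ref{T3}. Cut $[0,T]$ into intervals of length $\tau$. On each of them, apply Duhamel's formula from the left endpoint, where \eqref{ESY} is available, and use the collapsing estimate for free solutions. Summing over the intervals gives
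\begin{equation*}
X_k\lesssim T\tau^{-1/2}A^{k+1}+|c_0|\,\tau^{1/2}(k+1)X_{k+1}.
\end{equation*}
The factor $k+1$ is the source of the factorial growth that the board game is designed to control. However, $\tau$ may depend on $k$. Taking $\tau$ to be a small multiple of $k^{-2}$ makes the coefficient of $X_{k+1}$ small, and costs only a factor $k$ in the first term. The last term can then be absorbed, provided we know beforehand that $X_k\lesssim kA^k$ with some finite constant. We arrange this by weakening the norm, using a cutoff in the total momentum, which both the free flow and the collision operator conserve.

Summing estimates over short time intervals is a familiar device when the length depends on the frequency; see Burq, G\'erard and Tzvetkov \cite{BGT} and Koch and Tzvetkov \cite{KT}. Here the particle number plays the role of the frequency. Proposition \ref{collapse} is a weighted form of the collapsing estimate of \cite{KM} and is proved by their method; related frequency localized forms are in \cite{CH23}. The proof of Theorem \ref{T1} is the argument of \cite{ESY10}, in which one divides by a single pair correlation, carried out on the Fourier side. Since we pass to the limit first, we do not recover the auxiliary finite-$N$ estimates of \cite{CH}, such as the decay rates of the many-body scattering terms.

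\section{The Collision Operator and the Correlation Structure}\label{S2}

We use the unitary Fourier transform in all variables, with the same sign for primed and unprimed ones. For a kernel $g$ of $k+1$ particles we write $\hat g(a,b,c,\zeta)$. Here $a,b,c\in\R^3$ are dual to $x_1,x_{k+1},x_{k+1}'$, and $\zeta=(\eta,\eta')$ is dual to $(x_2,\dots,x_k;\mathbf x_k')$. For a kernel of $k$ particles we write $(\xi,\zeta)$, with $\xi$ dual to $x_1$. Put
\begin{equation*}
\|g\|_*=\Tr|S_1S_{k+1}S_{(k+1)'}\,g|.
\end{equation*}
For $W\in L^1\cap L^\infty$, let $B_Wg=\Tr_{k+1}W(x_1-x_{k+1})g$ and $\widetilde W(p)=\int e^{-ip\cdot x}W(x)\,dx$. Then
\begin{equation}\label{BW}
\widehat{B_Wg}(\xi,\zeta)=(2\pi)^{-3}\iint\widetilde W(b+c)\,\hat g(\xi-b-c,b,c,\zeta)\,db\,dc.
\end{equation}
This is a direct computation for Schwartz kernels. It extends by density to $\|g\|_*<\infty$, because Lemma \ref{fixed} bounds the integral absolutely.

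The operator $B^+=B^+_{1,k+1}$, corresponding to $W=\delta$, is given by \eqref{BW} with $\widetilde W\equiv1$. By dominated convergence, this agrees with the usual definition through approximate identities. Relabelling the particles gives $B^+_{j,k+1}$, and
\begin{equation*}
B_{j,k+1}g=B^+_{j,k+1}g-(B^+_{j,k+1}g^*)^*.
\end{equation*}
By relabelling and taking adjoints, it will always suffice to estimate $B^+$.

Let $U(t)=e^{it(\Delta_{\mathbf x}-\Delta_{\mathbf x'})}$, for any number of particles. A solution of \eqref{GP} is a sequence of weakly continuous maps $\gamma^{(k)}:[0,T]\to L^2(\R^{6k})$ with two properties. First, for each $k$, the norm $\|\gamma^{(k+1)}(t)\|_*$ and its relabelled and adjoint versions are bounded in $t$. Second, as tempered distributions,
\begin{equation}\label{mild}
\gamma^{(k)}(t)=U(t-t_0)\gamma^{(k)}(t_0)-ic_0\sum_{j=1}^k\int_{t_0}^tU(t-s)B_{j,k+1}\gamma^{(k+1)}(s)\,ds
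\end{equation}
for $t_0=0$, and hence for every $t_0\in[0,T]$.

\begin{lemma}\label{same}
Let $\rho_N$ be a fixed finite product of factors $f_N(x_i-x_j)^{-1}$ and $f_N(x_i'-x_j')^{-1}$ with $i\ne j$. For every $J\in L^2(\R^{6k})$,
\begin{equation*}
\sup_t|\langle J,(\rho_N-1)\gamma_N^{(k)}(t)\rangle|\to0\qquad\text{as }N\to\infty.
\end{equation*}
\end{lemma}

\begin{proof}
By \eqref{w}, $|f_N(x)-1|\le C/(N|x|)$, so $\rho_N\to1$ boundedly and almost everywhere. Thus $\|(\rho_N-1)J\|_{L^2}\to0$, while $\|\gamma_N^{(k)}\|_{L^2}\le1$.
\end{proof}

\begin{lemma}\label{pair}
Under \eqref{E3}, uniformly in $N$ and $t$,
\begin{equation*}
\|S_1\psi_N\|_{L^2}+\Big\|S_1S_2\frac{\psi_N}{f_N(x_1-x_2)}\Big\|_{L^2}\le C.
\end{equation*}
\end{lemma}

\begin{proof}
Write $f_{ij}=f_N(x_i-x_j)$ and $\Phi=\psi_N/(f_{12}f_{13}f_{23})$. Then \eqref{E3} says $\|S_1S_2S_3\Phi\|_{L^2}\le C$. By \eqref{w}, $\|f_N\|_{L^\infty}+\|\nabla f_N\|_{L^3}\le C$. Since $H^1(\R^3)\subset L^6$, we get $\|S_if_{ij}u\|_{L^2}\le C\|S_iu\|_{L^2}$. Also, $f_{ij}$ commutes with $S_l$ for $l\neq i,j$. Therefore
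\begin{equation*}
\|S_1S_2f_{13}f_{23}\Phi\|_{L^2}\le C\|S_1S_2f_{23}\Phi\|_{L^2}\le C\|S_1S_2\Phi\|_{L^2}\le C,
\end{equation*}
and $\|S_1\psi_N\|_{L^2}\le C\|S_1(\psi_N/f_{12})\|_{L^2}\le C$.
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{S3}

We work along a subsequence converging to $\{\gamma^{(k)}\}$. Write \eqref{BBGKY} in Duhamel form and pair it with a Schwartz function. Its free evolution over $[-T,T]$ stays in a bounded subset of Schwartz space. By dominated convergence in time, it is therefore enough to prove the following for each fixed time and each Schwartz function $J$. The pairing of $J$ with the right side of \eqref{BBGKY} converges to its pairing with the right side of \eqref{GP}, and is bounded by a Schwartz seminorm $C_J$ of $J$, uniformly in $N$ and in time.

\subsection{Estimate for the Potential Term}

Let $y$ denote all variables other than $x_1$. H\"older's and Sobolev's inequalities in $x_1$, together with Lemma \ref{pair}, give
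\begin{align*}
\frac1N|\langle J,V_N(x_1-x_2)\gamma_N^{(k)}\rangle|
&\le\frac CN\|V_N\|_{L^{6/5}}\|J\|_{L^2_yL^\infty_{x_1}}\|S_1\gamma_N^{(k)}\|_{L^2}\\
&\le C_JN^{\beta/2-1}.
\end{align*}
So the first sum in \eqref{BBGKY} tends to zero.

\subsection{Estimate for the Interaction Term}

We have $B_{V_N}\gamma_N^{(k+1)}=B_{W_N}g_N$, where
\begin{equation*}
W_N=V_Nf_N,\qquad g_N=f_N(x_1-x_{k+1})^{-1}\gamma_N^{(k+1)}.
\end{equation*}
The functions
\begin{equation*}
\widetilde W_N(p)=\int e^{-iN^{-\beta}p\cdot x}\,V(x)\big(1-N^{\beta-1}w_0(x)\big)\,dx
\end{equation*}
are uniformly bounded and converge pointwise to $c_0$. By Lemma \ref{same}, $g_N\rightharpoonup\gamma^{(k+1)}$ in $L^2$. The trace norm of a product of two Hilbert-Schmidt operators is at most the product of their Hilbert-Schmidt norms, so Lemma \ref{pair} gives
\begin{equation*}
\|g_N\|_*\le\Big\|S_1S_{k+1}\frac{\psi_N}{f_N(x_1-x_{k+1})}\Big\|_{L^2}\|S_{k+1}\psi_N\|_{L^2}\le C.
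\end{equation*}
By \eqref{lsc}, also $\|\gamma^{(k+1)}\|_*\le C$. Now \eqref{BW} reads
\begin{equation*}
\langle J,B_{W_N}g_N\rangle=(2\pi)^{-3}\int\overline{\hat J(a+b+c,\zeta)}\,\widetilde W_N(b+c)\,\hat g_N(a,b,c,\zeta)\,da\,db\,dc\,d\zeta.
\end{equation*}
By Lemma \ref{fixed}, the region $|b|+|c|\ge L$ contributes at most $C\jb L^{-1/4}\|\hat J\|_{L^1_\xi L^2_\zeta}$. The same is true for $\langle J,c_0B^+\gamma^{(k+1)}\rangle$. The case $L=0$ is the required uniform bound.

On the region $|b|+|c|<L$, the factor multiplying $\hat g_N$ converges strongly in $L^2$, and $\hat g_N$ converges weakly. Letting $N\to\infty$ and then $L\to\infty$, we obtain
\begin{equation*}
\langle J,B_{W_N}g_N\rangle\to c_0\langle J,B^+\gamma^{(k+1)}\rangle.
\end{equation*}
This proves Theorem \ref{T1}.\qed

\begin{remark}\label{compact}
The uniform bounds above do not use convergence of the subsequence. With \eqref{BBGKY}, they show that $t\mapsto\langle J,\gamma_N^{(k)}(t)\rangle$ is Lipschitz uniformly in $N$ for each Schwartz function $J$. Since $\|\gamma_N^{(k)}\|_{L^2}\le1$, the Arzel\`a-Ascoli theorem and a diagonal argument show that limit points exist.
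\end{remark}

\section{Proof of Theorem \ref{T2}}\label{S4}

Theorem \ref{T2} follows from Theorem \ref{T3}. Indeed, under \eqref{Ek} a limit point solves \eqref{GP} by Theorem \ref{T1}. Since $\alpha_N^{(k)}\ge0$, \eqref{lsc} shows that it satisfies \eqref{ESY} with $A=C_0$. Theorem \ref{T3} then gives \eqref{KM}, because the symbol of $R^{(k)}$ is at most that of $S^{(k)}$. Limit points exist by Remark \ref{compact}, and Theorem \ref{TKM} applies to the difference of any two with the same initial value.

It remains to prove Theorem \ref{T3}. For a kernel of $k$ particles with frequency variables $\theta_1,\dots,\theta_{2k}\in\R^3$ and for $M\ge1$, define
\begin{equation*}
P=\sum_i\theta_i,\qquad\Lambda=\max_i\jb{\theta_i},\qquad
m_M=\mathbf 1_{\{|P|\le M\}}\min\Big(1,\frac M\Lambda\Big)^{1/2}\prod_i\jb{\theta_i},
\end{equation*}
and set $\|g\|_M=\|m_M\hat g\|_{L^2}$. This seminorm is invariant under $U(t)$, relabelling and adjoints. It increases to $\|S^{(k)}g\|_{L^2}$ as $M\to\infty$. By monotone convergence, it suffices to bound
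\begin{equation*}
X_k=\max_{1\le j\le k}\int_0^T\|B_{j,k+1}\gamma^{(k+1)}(t)\|_M\,dt
\end{equation*}
by the right side in Theorem \ref{T3}, for each fixed $M$.

We use two estimates from \S\ref{S5}, in which $C$ and $K$ are absolute constants. The first is the crude bound
\begin{equation}\label{crude}
\|B_{j,k+1}g\|_M\le CM^2\Tr|S^{(k+1)}g|.
\end{equation}
The second is the collapsing estimate, for $g\in L^2$ with $\hat g$ compactly supported:
\begin{equation}\label{col}
\Big(\int_\R\|B_{j,k+1}U(t)g\|_M^2\,dt\Big)^{1/2}\le K\|g\|_M.
\end{equation}

\subsection{Step I: One Interval}

We claim that, for every $I=[t_0,t_1]\subset[0,T]$,
\begin{equation}\label{one}
\begin{split}
&\int_I\|B_{j,k+1}\gamma^{(k+1)}\|_M\,dt\\
&\qquad\le K|I|^{1/2}\Big(A^{k+1}+|c_0|\sum_{l=1}^{k+1}\int_I\|B_{l,k+2}\gamma^{(k+2)}\|_M\,ds\Big).
\end{split}
\end{equation}
Let $Q_L$ be the Fourier multiplier $\chi(\cdot/L)$ on $\R^{6(k+1)}$, where $\chi\in C_c^\infty$, $0\le\chi\le1$ and $\chi(0)=1$. Apply $Q_L$ to \eqref{mild} at level $k+1$. By Lemma \ref{fixed}, the result is an identity between $L^2$ kernels with Fourier support in a fixed ball, and the integrand is bounded in $L^2$. On such kernels $B_{j,k+1}$ is bounded in $L^2$. Hence, for $t\in I$,
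\begin{align*}
\|B_{j,k+1}Q_L\gamma^{(k+1)}(t)\|_M\le{}&\|B_{j,k+1}U(t-t_0)Q_L\gamma^{(k+1)}(t_0)\|_M\\
&+|c_0|\sum_{l=1}^{k+1}\int_I\|B_{j,k+1}U(t-s)Q_LB_{l,k+2}\gamma^{(k+2)}(s)\|_M\,ds.
\end{align*}
Integrate over $t\in I$, and apply Cauchy-Schwarz in $t$ and \eqref{col} to each term. Since $\|Q_Lg\|_M\le\|g\|_M$ and $\|\gamma^{(k+1)}(t_0)\|_M\le A^{k+1}$, we obtain \eqref{one} with $Q_L\gamma^{(k+1)}$ on the left.

Finally, let $L\to\infty$. The integral \eqref{BW} converges absolutely, so the Fourier transform of $B_{j,k+1}Q_L\gamma^{(k+1)}(t)$ tends to that of $B_{j,k+1}\gamma^{(k+1)}(t)$ almost everywhere. Fatou's lemma gives \eqref{one}.

\subsection{Step II: Summing over Intervals}

Let $n=1+\lfloor4K^2c_0^2A^2T\rfloor$, so that
\begin{equation*}
K|c_0|(T/n)^{1/2}\le\frac1{2A}.
\end{equation*}
Divide $[0,T]$ into $n(k+1)^2$ equal intervals. Each has $|I|^{1/2}=(T/n)^{1/2}/(k+1)$. Summing \eqref{one} over them yields
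\begin{equation}\label{rec}
X_k\le K(nT)^{1/2}(k+1)A^{k+1}+\frac1{2A}X_{k+1}.
\end{equation}

\subsection{Step III: Absorption}

By \eqref{crude} and \eqref{ESY}, $X_k\le CM^2TA^{k+1}$. Therefore
\begin{equation*}
Y=\sup_{k\ge1}\frac{X_k}{(k+1)A^{k+1}}<\infty.
\end{equation*}
Divide \eqref{rec} by $(k+1)A^{k+1}$. Since $\frac{k+2}{2(k+1)}\le\frac34$, we find $Y\le K(nT)^{1/2}+\frac34Y$. Thus
\begin{equation*}
Y\le4K(nT)^{1/2}\le C\big(T^{1/2}+|c_0|AT\big).
\end{equation*}
This bound does not depend on $M$, which proves Theorem \ref{T3} and hence Theorem \ref{T2}.\qed

\section{Fixed-time and Collapsing Estimates}\label{S5}

In this section $a=\xi-b-c$, and all constants are absolute. We use two elementary bounds on $\R^3$:
\begin{equation}\label{conv}
\int\frac{dz}{\jb z^2\jb{\xi-z}^2}\le\frac C{\jb\xi},\qquad
\int\frac{dz}{\jb z^{5/2}|\xi-z|^{3/2}}\le\frac C{\jb\xi}.
\end{equation}
Both integrals are bounded for $|\xi|\le1$. For $|\xi|\ge1$, replace the brackets by absolute values and rescale.

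\begin{lemma}\label{fixed}
If $\|g\|_*<\infty$, there is a function $h(\zeta)$ with $\|h\|_{L^2}\le C\|g\|_*$ such that, for all $L\ge0$ and almost every $(\xi,\zeta)$,
\begin{equation*}
\iint_{|b|+|c|\ge L}|\hat g(a,b,c,\zeta)|\,db\,dc\le\min\big(\jb\xi^{-1/2},\jb L^{-1/4}\big)\,h(\zeta).
\end{equation*}
\end{lemma}

\begin{proof}
By the singular value decomposition and the triangle inequality, we may assume that
\begin{equation*}
\hat g=\frac{F(a,b,\eta)\,G(c,\eta')}{\jb a\jb b\jb c},\qquad\|F\|_{L^2}\|G\|_{L^2}=\|g\|_*.
\end{equation*}
For fixed $\xi$, the map $(b,c)\mapsto(a,b)$ preserves measure. By Cauchy-Schwarz, the integral is therefore at most
\begin{equation*}
\|F(\cdot,\cdot,\eta)\|_{L^2}\|G(\cdot,\eta')\|_{L^2}\,\sup_c\Big(\int_{|b|\ge L-|c|}\frac{db}{\jb a^2\jb b^2\jb c^2}\Big)^{1/2}.
\end{equation*}
By \eqref{conv}, the last integral is at most $C\jb{\xi-c}^{-1}\jb c^{-2}\le C\jb\xi^{-1}$. If $|c|\ge L/2$, it is also at most $C\jb L^{-2}$. If $|c|<L/2$, then $|b|\ge L/2$, and Cauchy-Schwarz bounds it by $C\jb L^{-1/2}$. So we may take $h=C\|F(\cdot,\cdot,\eta)\|_{L^2}\|G(\cdot,\eta')\|_{L^2}$.
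\end{proof}

\begin{corollary}
Estimate \eqref{crude} holds.
\end{corollary}

\begin{proof}
Let $\sigma(\zeta)$ be the product of the brackets of the $2k-1$ frequencies in $\zeta$. Since $\Lambda\ge\jb\xi$,
\begin{equation*}
m_M(\xi,\zeta)\le M^{1/2}\mathbf 1_{\{|P|\le M\}}\jb\xi^{1/2}\sigma(\zeta).
\end{equation*}
The kernel with Fourier transform $\sigma\hat g$ has $*$-norm $\Tr|S^{(k+1)}g|$. Applying Lemma \ref{fixed} to it with $L=0$ gives
\begin{equation*}
m_M|\widehat{B^+g}|\le M^{1/2}\mathbf 1_{\{|P|\le M\}}h(\zeta),\qquad\|h\|_{L^2}\le C\Tr|S^{(k+1)}g|.
\end{equation*}
For fixed $\zeta$, the condition $|P|\le M$ confines $\xi$ to a ball of radius $M$. Square, and integrate first in $\xi$ and then in $\zeta$.
\end{proof}

\begin{proposition}\label{collapse}
Estimate \eqref{col} holds.
\end{proposition}

\begin{proof}
Let $\mu=\max(\jb a,\jb b,\jb c)$. Passing from $(\xi,\zeta)$ to $(a,b,c,\zeta)$ leaves $P$ unchanged, and multiplies $\Lambda$ by at most $3\mu/\jb\xi$, a number which is at least $1$. Hence
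\begin{equation}\label{ratio}
m_M(\xi,\zeta)^2\le3\kappa\,m_M(a,b,c,\zeta)^2,\qquad\kappa=\frac{\jb\xi\mu}{\jb a^2\jb b^2\jb c^2}.
\end{equation}
Put $\omega=|a|^2+|b|^2-|c|^2$. We will show that
\begin{equation}\label{surf}
\iint\delta(E-\omega)\,\kappa\,db\,dc\le C\qquad\text{uniformly in }E\in\R\text{ and }\xi\in\R^3,
\end{equation}
where the delta function is understood through the coarea formula.

Assume \eqref{surf} for now. Up to a factor of constant modulus, $\widehat{B^+U(t)g}(\xi,\zeta)$ equals
\begin{equation*}
\iint e^{-it\omega}\hat g(a,b,c,\zeta)\,db\,dc=\int e^{-itE}\Big(\iint\delta(E-\omega)\,\hat g\,db\,dc\Big)dE.
\end{equation*}
Plancherel's theorem in $t$, Cauchy-Schwarz in the inner integral, and \eqref{surf} give
\begin{equation*}
\int_\R|\widehat{B^+U(t)g}(\xi,\zeta)|^2\,dt\le C\iint\kappa^{-1}|\hat g(a,b,c,\zeta)|^2\,db\,dc.
\end{equation*}
Multiplying by $m_M(\xi,\zeta)^2$, using \eqref{ratio} and integrating in $(\xi,\zeta)$ proves \eqref{col}.

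To prove \eqref{surf}, split the integral into six regions according to the order of $|a|,|b|,|c|$. In each region, rename the three frequencies $z,p,q$ so that $|z|\le|p|\le|q|$, and use $(z,p)$ as variables of integration. With $v=\xi-z=p+q$, we have $|p|+|v|\le3|q|$. Thus
\begin{equation}\label{kappa}
\kappa=\frac{\jb\xi}{\jb z^2\jb p^2\jb q}\le\frac{3\jb\xi}{\jb z^{5/2}\,|p|^{3/2}\,(|p|+|v|)}.
\end{equation}
Fix $z\ne\xi$. We claim that the measure $d\nu=\delta(E-\omega)\,dp$ satisfies
\begin{equation}\label{ball}
\nu\{|p|\le\rho\}\le\frac{4\pi\rho^2}{|v|}\qquad\text{for all }\rho>0.
\end{equation}
If $z$ is $a$ or $b$, then $\omega=\pm2p\cdot v+\text{const}$. So $\nu$ is area measure on a plane divided by $2|v|$, and \eqref{ball} is clear.

If $z$ is $c$, then $\omega=2|p-v/2|^2+\text{const}$. So $\nu$, if nonzero, is area measure on a sphere of some radius $r$ about $v/2$, divided by $4r$. The part of this sphere in the ball $\{|p|\le\rho\}$ has area at most $4\pi\min(r,\rho)^2$, and it is empty unless $r+\rho\ge|v|/2$. In the nonempty case its $\nu$-measure is at most $\pi\rho^2/\max(r,\rho)\le4\pi\rho^2/|v|$. This proves \eqref{ball}.

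Summing \eqref{ball} over dyadic shells, we get
\begin{equation*}
\int\frac{d\nu(p)}{|p|^{3/2}(|p|+|v|)}\le\frac C{|v|}\sum_{\rho\in2^{\mathbb Z}}\frac{\rho^{1/2}}{\rho+|v|}\le\frac C{|v|^{3/2}}.
\end{equation*}
By \eqref{kappa} and \eqref{conv}, each region therefore contributes at most
\begin{equation*}
C\jb\xi\int\frac{dz}{\jb z^{5/2}|\xi-z|^{3/2}}\le C
\end{equation*}
to \eqref{surf}.
\end{proof}

\appendix

\section{Weak Convergence of Density Matrices}\label{app}

Identify the Hilbert-Schmidt operators on $L^2(\R^{3k})$ with $L^2(\R^{6k})$, and choose a dense sequence $\{J_i^{(k)}\}$ in the unit ball. As in \cite{CH}, $\tau_{prod}$ is the product over $k$ of the topologies given by the metrics
\begin{equation*}
\hat d_k(u,v)=\sup_{t\in[0,T]}\sum_{i\ge1}2^{-i}|\langle J_i^{(k)},u(t)-v(t)\rangle|.
\end{equation*}
For fixed $k$, the kernels $\gamma_N^{(k)}$ and $\alpha_N^{(k)}$ are bounded in $L^2$, uniformly in $N$ and $t$. For them, convergence in $\tau_{prod}$ means that the pairing with each $J\in L^2(\R^{6k})$ converges uniformly on $[0,T]$, for every $k$. In particular, limit points are weakly continuous, Hermitian and permutation symmetric.

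If $u_N\rightharpoonup u$ in $L^2$ and $\Sigma$ is a product of operators $S_j$ and $S_{j'}$, then
\begin{equation}\label{lsc}
\Tr|\Sigma u|\le\liminf_{N\to\infty}\Tr|\Sigma u_N|.
\end{equation}
Indeed, $\Tr|\Sigma u|$ is the supremum of the weakly continuous functionals $|\langle\Sigma J,u\rangle|$ over Schwartz kernels $J$ of finite rank and operator norm at most $1$.

\begin{thebibliography}{99}

\bibitem{ALR} Z. Ammari, Q. Liard and C. Rouffort, \emph{On well-posedness and uniqueness for general hierarchy equations of Gross-Pitaevskii and Hartree type}, arXiv:1802.09041.

\bibitem{BGT} N. Burq, P. G\'erard and N. Tzvetkov, \emph{Strichartz inequalities and the nonlinear Schr\"odinger equation on compact manifolds}, Amer. J. Math. \textbf{126} (2004), 569--605.

\bibitem{CHPS} T. Chen, C. Hainzl, N. Pavlovi\'c and R. Seiringer, \emph{Unconditional uniqueness for the cubic Gross-Pitaevskii hierarchy via quantum de Finetti}, Comm. Pure Appl. Math. \textbf{68} (2015), 1845--1884.

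\bibitem{CP} T. Chen and N. Pavlovi\'c, \emph{Derivation of the cubic NLS and Gross-Pitaevskii hierarchy from manybody dynamics in $d=3$ based on spacetime norms}, Ann. Henri Poincar\'e \textbf{15} (2014), 543--588.

\bibitem{XC} X. Chen, \emph{On the rigorous derivation of the 3D cubic nonlinear Schr\"odinger equation with a quadratic trap}, Arch. Ration. Mech. Anal. \textbf{210} (2013), 365--408.

\bibitem{CH23} X. Chen and J. Holmer, \emph{On the Klainerman-Machedon conjecture for the quantum BBGKY hierarchy with self-interaction}, J. Eur. Math. Soc. \textbf{18} (2016), 1161--1200.

\bibitem{CH} X. Chen and J. Holmer, \emph{Correlation structures, many-body scattering processes and the derivation of the Gross-Pitaevskii hierarchy}, arXiv:1409.1425.

\bibitem{ESY07} L. Erd\H os, B. Schlein and H.-T. Yau, \emph{Derivation of the cubic non-linear Schr\"odinger equation from quantum dynamics of many-body systems}, Invent. Math. \textbf{167} (2007), 515--614.

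\bibitem{ESY10} L. Erd\H os, B. Schlein and H.-T. Yau, \emph{Derivation of the Gross-Pitaevskii equation for the dynamics of Bose-Einstein condensate}, Ann. of Math. \textbf{172} (2010), 291--370.

\bibitem{KSS} K. Kirkpatrick, B. Schlein and G. Staffilani, \emph{Derivation of the two-dimensional nonlinear Schr\"odinger equation from many body quantum dynamics}, Amer. J. Math. \textbf{133} (2011), 91--130.

\bibitem{KM} S. Klainerman and M. Machedon, \emph{On the uniqueness of solutions to the Gross-Pitaevskii hierarchy}, Comm. Math. Phys. \textbf{279} (2008), 169--185.

\bibitem{KT} H. Koch and N. Tzvetkov, \emph{On the local well-posedness of the Benjamin-Ono equation in $H^s(\R)$}, Int. Math. Res. Not. (2003), no.~26, 1449--1464.

\end{thebibliography}

\end{document}
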